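\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\lr}{\leftrightarrow}
\newcommand{\av}[1]{\langle #1\rangle}
\begin{document}
\title{THE MULTICRITICAL FIELD OF POTTS MODELS WITH TWO SYMMETRY
BREAKING FIELDS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The $Q$-state Potts model on the square lattice is considered with a
field $h$ favouring two of its colours. For every $Q\ge3$ the transition
that breaks the remaining $Z(2)$ symmetry is proved to be continuous when
$h\ge\ln[4(Q-2)]$. It is proved to be of first order when
$h\le\ln(Q-2)-C$, with $C$ an absolute constant, and for all small $h$
when $Q\ge5$. For every $Q\ge5$ the first-order line therefore ends at a
finite, nonzero field $h_t=\ln Q+O(1)$, and not at zero field as
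numerical work had suggested. Continuity is derived from a Lee--Yang
theorem for the model, valid on arbitrary graphs.
\end{abstract}

\section{Introduction}
The order of the transition of the square-lattice Potts ferromagnet is
known in zero field. It is continuous for $Q\le4$ and of first order for
$Q>4$ \cite{baxter,dst,dghmt}. A field $h>0$ acting equally on two
colours leaves two ground states, and at $h=\infty$ the system is the
Ising model. For intermediate fields neither self-duality nor an exact
solution is available.

In this paper we determine the order of the transition for all $Q\ge3$
and all $h$ outside an interval whose length is bounded independently of
$Q$. For $Q>4$ the two limits $h=0$ and $h=\infty$ have different orders,
and the question is where the change takes place. Mean field theory puts
it at a finite field \cite{sf,bcc}. Alcaraz and Xavier \cite{ax}, from
finite-size spectra of the associated quantum chain and from simulations
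of the classical model, concluded that it occurs at $h=0$. We prove that
in the classical model it occurs at a field which is neither zero nor
infinite.

Earlier rigorous work on this question concerns the first-order side. For
large $Q$ and a field on one colour, first-order lines were obtained by
contour methods \cite{bbl}, in particular whenever $1+(Q-1)e^{-h}$ is
large \cite{bglrs}. We know of no proof of a continuous transition in the
present model for any $0<h<\infty$. The universality theorems for
perturbed Ising models \cite{ggm,oai} require weak interactions of finite
range, whereas summing over the unfavoured colours produces interactions
of unbounded range.

The closest result is that of Gunaratnam, Krachun and Panagiotis
\cite{gkp}. They proved the existence of a tricritical point in the
Blume--Capel model, using a mapping to an Ising ferromagnet, a
classification of crossing probabilities and a theorem of Lee--Yang type.
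That model has no biquadratic coupling. Ours is, already for $Q=3$, a
Blume--Emery--Griffiths model whose biquadratic coupling is three times
the bilinear one. Sufficient conditions for the Lee--Yang property of
Blume--Emery--Griffiths models, for instance with a dominant bilinear
coupling, were given recently by Kozitsky \cite{koz}.

Our main tool is a Lee--Yang theorem that allows any number of unfavoured
colours and restricts only their total weight. An induction on length
scales turns it into a proof of continuity. The first-order side is
treated by chessboard estimates, following Koteck\'y and Shlosman
\cite{ks}, applied to the cluster representation as in \cite{bck}.

\section{The model}
Each site $x$ of a finite graph $G$ carries a colour
$\sigma_x\in\{0,\dots,Q-1\}$, with $Q\ge3$. The Boltzmann weight is
\begin{equation}
\exp\Bigl(\beta\sum_{\av{x,y}}\delta_{\sigma_x,\sigma_y}
+h\sum_x(\delta_{\sigma_x,0}+\delta_{\sigma_x,1})\Bigr),
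\qquad \beta>0,\quad h\ge0,
\label{model}
\end{equation}
so that $h$ includes the inverse temperature. Averages are written
$\av{\cdot}_G$, and the order parameter is
$s_x=\delta_{\sigma_x,0}-\delta_{\sigma_x,1}$.

Distances are measured in the maximum norm. Let
$\Lambda_n=\{x\in\Z^2:|x|\le n\}$ and $\partial\Lambda_n=\{|x|=n\}$. Let
$m_n$ be the average of $s_0$ in $\Lambda_n$ when $\partial\Lambda_n$ has
colour $0$. The magnetization, the susceptibility and the transition
point are
$$
m=\lim_n m_n,\qquad \chi=\sum_x\lim_n\av{s_0s_x}_{\Lambda_n},\qquad
\beta_c(h)=\inf\{\beta:m>0\}.
$$

We use the random-cluster representation with fields \cite{bbck}. Put
$$
v=e^\beta-1,\qquad w(k)=2+(Q-2)e^{-hk}.
$$
For a finite set $E$ of edges, and a configuration $\xi$ of open and
closed edges outside it, the set $\omega\subset E$ of open edges has
probability
\begin{equation}
\phi^\xi_E(\omega)\propto v^{|\omega|}\prod_K w(|K|).
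\label{rc}
\end{equation}
The product runs over the finite clusters $K$ containing an endpoint of
an edge of $E$, and $|K|$ is the number of sites. The free measure
$\phi^0_E$ has $\xi$ closed and the wired measure $\phi^1_E$ has $\xi$
open. The spins are recovered by colouring the finite clusters
independently, the colours $0$ and $1$ having probability
$1/w(|K|)\ge1/Q$ each. In particular, if $K_x$ is the cluster of $x$,
\begin{equation}
m_n=\phi^1_{\Lambda_n}(0\lr\partial\Lambda_n),\qquad
\av{s_xs_y}_G=\phi^0_G\Bigl[\frac{2\cdot{\bf 1}_{x\lr y}}{w(|K_x|)}\Bigr]
\le\phi^0_G(x\lr y).
\label{es}
\end{equation}

Given all other edges, the odds that an edge is open equal $v$ if its
ends are already joined or both lie in infinite clusters. Otherwise they
equal $v\,w(k+l)/[w(k)w(l)]$, where $k,l$ are the two cluster sizes; this
is to be read as $v/w(k)$ if $l=\infty$. Since $w$ is log-convex and
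nonincreasing, these odds are nondecreasing in $k,l$ and lie in
$[v/Q,v/2]$. We shall use the following consequences.

\medskip
(i) The standard monotonicity properties hold \cite{bbck,grim}. The
measures (\ref{rc}) satisfy the FKG inequality and increase with $\xi$
and $\beta$. As $E$ grows, $\phi^0_E$ increases and $\phi^1_E$ decreases
to ergodic limits $\phi^0\le\phi^1$ with all the lattice symmetries, and
$m=\phi^1(0\lr\infty)$. As functions of $\beta$, $\phi^0$ is left
continuous and $\phi^1$ is right continuous. They agree except at
countably many $\beta$, and they agree whenever $m=0$. There is a latent
heat, that is, a jump in the $\beta$-derivative of the free energy,
exactly when $\phi^0\ne\phi^1$.

(ii) The zero-field model with $q$ colours has its transition at
$v=\sqrt q$ \cite{bd}. Comparison of the odds with those for $q=2$ and
$q=Q$ gives
\begin{equation}
\sqrt2\le v_c(h):=e^{\beta_c(h)}-1\le\sqrt Q .
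\label{vc}
\end{equation}

(iii) Let $\cC_n$ be the event that an open circuit in
$\Lambda_{2n}\setminus\Lambda_n$ surrounds $\Lambda_n$. Condition
$\phi^0_{\Lambda_{2n}}$ on the outermost such circuit $\Gamma$ and on the
edges outside it. The weights inside $\Gamma$ differ from the wired ones
only by the factor $w\in[2,Q]$ of the cluster of $\Gamma$. The
conditional law thus has density between $2/Q$ and $Q/2$ with respect to
the wired measure inside $\Gamma$, and the latter dominates $\phi^1$.

(iv) There is an absolute constant $\delta_0>0$ such that, for any $n$,
\begin{equation}
\phi^0_{\Lambda_{4n}}(\cC_n)>1-\delta_0\ \Rightarrow\ m>0,
\qquad\quad n\,m_n<\delta_0\ \Rightarrow\ m=0 .
\label{fs}
\end{equation}
For the first implication call $x\in n\Z^2$ good if the translate of
$\cC_n$ by $x$ occurs; the circuits of neighbouring good sites intersect.
For the second call $x$ good if $x+\Lambda_n$ is not joined to
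$x+\partial\Lambda_{2n}$. In both cases $x$ fails to be good with
probability at most $8\delta_0$, whatever the edges outside
$x+\Lambda_{4n}$, and the Peierls argument applies. Both hypotheses in
(\ref{fs}) are open conditions on $(\beta,h)$.

\section{Results}
We say that the transition at field $h$ is of {\it first order} if there
is a latent heat at $\beta_c(h)$. By (i), the magnetization then jumps as
well.

\begin{theorem}
\label{main}
Consider the model (\ref{model}) on the square lattice, with $Q\ge3$.
\begin{itemize}
\item[(a)] If $h\ge\ln[4(Q-2)]$ the transition is continuous:
$m(\beta_c)=0$, there is no latent heat, and $\chi\to\infty$ as
$\beta\uparrow\beta_c$.
\item[(b)] There is an absolute constant $C$ such that the transition is
of first order if $0\le h\le\ln(Q-2)-C$.
\item[(c)] For every $Q\ge5$ there is $h_0(Q)>0$ such that the transition
is of first order if $0\le h<h_0(Q)$.
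\end{itemize}
\end{theorem}

Call $h_t$ a {\it multicritical field} if it is a boundary point, in
$[0,\infty)$, of the set of fields with a first-order transition. By the
theorem such a field exists for every $Q\ge5$, and each of them satisfies
\begin{equation}
0<\max\{h_0(Q),\,\ln(Q-2)-C\}\le h_t\le\ln(Q-2)+\ln4 .
\label{window}
\end{equation}
We first locate the zeros of the partition function, and then treat
strong and weak fields separately.

\subsection{Zeros of the partition function}
Put
$$
A=e^\beta>1,\qquad \kappa=\sqrt{\frac{A}{2(A+1)}}<1 .
$$
For vectors $u_x\in\mathbb C^Q$ of site weights define the multilinear
form
$$
Z_G(u)=\sum_\sigma\prod_{\av{x,y}}A^{\delta_{\sigma_x,\sigma_y}}
\prod_x u_x(\sigma_x).
$$
For $z\in\mathbb C$ and
$\alpha=(\alpha_2,\dots,\alpha_{Q-1})\in\mathbb C^{Q-2}$ let
$$
u(z,\alpha)=(1,\,z,\,\alpha+z\bar\alpha),\qquad
D(\rho)=\Bigl\{u(z,\alpha):|z|<1,\ \sum_a|\alpha_a|<\rho\Bigr\}.
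$$
For $Q=3$ this is the usual parametrization of the symmetrized bidisc
\cite{ay}.

\begin{theorem}
\label{ly}
On every finite simple graph, $Z_G(u)\ne0$ if
$u_x\in D(\kappa^{\deg x})$ for all $x$.
\end{theorem}

The proof adds one site at a time and uses the reflection
$z\mapsto1/\bar z$, as in the Ising case \cite{ly,ruelle}. The unfavoured
colours are controlled by the following estimate, in which $T_a$
multiplies the $a$th coordinate of a vector by $A$.

\begin{lemma}
\label{one}
Let the linear form $f(u)=\sum_a f_au(a)$ have no zero in $D(\rho)$. For
$u\in D(\kappa\rho)$ and $a\ge2$,
$$
f(T_0u)\ne0,\qquad \kappa\,|f(T_au)|\le|f(T_0u)| .
$$
\end{lemma}

\begin{proof}
Since $u(0,0)\in D(\rho)$ we may assume $f_0=1$. Take $\alpha$ with a
single nonzero entry $\alpha_a=\tau$, $|\tau|<\rho$. Then
$1+\tau f_a+z(f_1+\bar\tau f_a)$ has no zero in $|z|<1$. Hence
$|f_a|\le1/\rho$ and $|f_1+\bar\tau f_a|\le|1+\tau f_a|$. Squaring and
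optimizing over $\tau$ gives
$$
2\rho\,|f_a-f_1\bar f_a|\le1-|f_1|^2 .
$$
Set $z'=f_1$. Set $\gamma_a=(f_a-f_1\bar f_a)/(1-|f_1|^2)$ if $|f_1|<1$,
and $\gamma_a=f_a/2$ if $|f_1|=1$. The coefficient vector of $f$ is then
$u(z',\gamma)$, with $|z'|\le1$ and $|\gamma_a|\le1/(2\rho)$.

Now let $u=u(z,\alpha)\in D(\kappa\rho)$. Keep $\alpha,\gamma$ fixed and
regard $P_0=f(T_0u)$ and $P_a=f(T_au)$ as polynomials in $z,z'$. On the
torus $z=e^{-2i\theta}$, $z'=e^{-2i\theta'}$ we have, with
$\varphi=\theta+\theta'$,
$$
e^{i\varphi}P_0=Ae^{i\varphi}+e^{-i\varphi}+b,\qquad
e^{i\varphi}P_a=2\cos\varphi+b+(A-1)b_a .
$$
Here
$b_j=4\,{\rm Re}(\alpha_je^{i\theta})\,{\rm Re}(\gamma_je^{i\theta'})$
and $b=\sum_jb_j$. Since $\sum_j|b_j|\le2\kappa$, we have
$|b|\le2\kappa$ and $|b_a-b/2|\le\kappa$. With
$y=\cos\varphi+(A+1)b/(4A)$ it follows that
\begin{align}
|P_0|^2&=4Ay^2+(A-1)^2\Bigl(1-\frac{b^2}{4A}\Bigr)
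\ge4Ay^2+(A-1)^2\,\frac{2A+1}{2A+2},\label{den}\\
|P_a|&=\Bigl|2y+(A-1)\Bigl(\frac{A+1}{2A}\,b+b_a-\frac b2\Bigr)\Bigr|
\le2|y|+(A-1)\kappa\,\frac{2A+1}{A}.\nonumber
\end{align}
The Cauchy--Schwarz inequality and $\kappa^2(2A+2)=A$ give
$$
|P_a|^2\le\Bigl(\frac1A+\frac{2A+1}{A}\Bigr)|P_0|^2=\kappa^{-2}|P_0|^2
\qquad\mbox{on the torus.}
$$

To pass to the closed bidisc, replace $\alpha$ by $\lambda\alpha$,
$0\le\lambda\le1$. Consider the set of $\lambda$ for which $P_0$ has no
zero in the closed bidisc. It is open, and it contains $\lambda=0$, where
$P_0=A+zz'$. For $\lambda$ in this set, (\ref{den}) and the maximum
principle for $1/P_0$ give $|P_0|\ge(A-1)/\sqrt2$ on the whole bidisc.
So the set is also closed, and it contains $\lambda=1$. The maximum
principle for $P_a/P_0$ ends the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ly}]
We use induction on the number of sites, starting from the empty graph.
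Let $x$ have degree $d$, and let $G'$ be $G$ without $x$. Then
$Z_G=\sum_au_x(a)Z^a$, where $Z^a$ is $Z_{G'}$ with $u_y$ replaced by
$T_au_y$ at every neighbour $y$ of $x$.

A neighbour $y$ has one edge fewer in $G'$. If $D(\rho_y)$ is its domain
in the induction hypothesis, then $u_y\in D(\kappa\rho_y)$. Fix $a\ge2$
and $|\tau|<\kappa$. By Lemma \ref{one}, a linear form without zeros in
$D(\rho_y)$ does not vanish at $T_0u_y+\tau T_au_y$. We may therefore
insert these vectors into $Z_{G'}$, one neighbour after another, and the
result stays nonzero for all values of the remaining arguments in their
domains. We obtain a polynomial in $\tau$ of degree at most $d$ with no
zero in $|\tau|<\kappa$. Its constant term is $Z^0$, and the coefficient
of $\tau^d$ is $Z^a$. Taking the product of the roots we find
\begin{equation}
Z^0\ne0,\qquad \kappa^d|Z^a|\le|Z^0|\quad(a\ge2).
\label{ratio}
\end{equation}

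For $u_x=u(z,\alpha)$ write $Z_G=F+z\tilde F$, where
$$
F=Z^0+\sum_{a\ge2}\alpha_aZ^a,\qquad
\tilde F=Z^1+\sum_{a\ge2}\bar\alpha_aZ^a .
$$
Keep the parameters $\alpha$ of all sites fixed. Then $F$ and $\tilde F$
are polynomials in the variables $z_y$, $y\ne x$, and by (\ref{ratio})
$F$ has no zero in the open unit polydisc. The vector
$z\,\overline{u(1/\bar z,\alpha)}$ is $u(z,\alpha)$ with the coordinates
$0$ and $1$ exchanged. The symmetry between these colours thus gives
$$
\tilde F(\{z_y\})=\Bigl(\prod_yz_y\Bigr)\,\overline{F(\{1/\bar z_y\})}.
$$
This implies $|\tilde F|\le|F|$ in the open polydisc. Indeed, for $r<1$
the reflection of $F(\{rz_y\})$ divided by $F(\{rz_y\})$ is holomorphic
on the closed polydisc and has modulus one on the torus, and we may let
$r\uparrow1$. Since $|z|<1$, we conclude that $Z_G\ne0$.
\end{proof}

Now multiply (\ref{model}) by $\exp(\sum_xg_xs_x)$. With
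$\zeta=e^{-g_x}$, the vector of site weights is proportional to
$$
(1,\zeta^2,e^{-h}\zeta,\dots,e^{-h}\zeta)=u(\zeta^2,\alpha),\qquad
\alpha_a=\frac{e^{-h}\zeta}{1+|\zeta|^2}.
$$
For $|\zeta|<1$ we have $|\alpha_a|<e^{-h}/2$. On a graph of maximal
degree four, the partition function is therefore nonzero when all
${\rm Re}\,g_x>0$, provided that
\begin{equation}
(Q-2)e^{-h}\le2\kappa^4=\frac{1}{2(1+e^{-\beta})^2}.
\label{LY}
\end{equation}
The right side increases with $\beta$ and equals $1/4$ at $v=\sqrt2$. By
(\ref{vc}), {\it condition (\ref{LY}) holds at $\beta_c(h)$ whenever
$h\ge\ln[4(Q-2)]$}.

We need two consequences of (\ref{LY}). The first is Newman's Gaussian
bound \cite{newman}. Let $X=\sum_x\lambda_xs_x$ with $\lambda_x\ge0$. The
function $\av{e^{gX}}_G$ is even, entire and of exponential type. Its
zeros are imaginary, by Hurwitz's theorem if some $\lambda_x$ vanish.
Hence it equals $\prod_j(1+g^2/t_j^2)$, with $t_j$ real and
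$\sum_jt_j^{-2}=\av{X^2}_G/2$. For real $g$ it is then at most
$\exp(g^2\av{X^2}_G/2)$, so that
\begin{equation}
{\rm Prob}(X\ge a)\le\exp\bigl(-a^2/(2\av{X^2}_G)\bigr),\qquad a>0 .
\label{gauss}
\end{equation}
The product formula also shows that the cumulant
$1-\av{X^4}/(3\av{X^2}^2)$, whose negative values signal a first-order
transition in \cite{ax}, is nonnegative at every lattice size.

The second consequence is
\begin{equation}
m_n\le Q\sum_{x\in\partial\Lambda_n}\av{s_0s_x}_{\Lambda_n}.
\label{pick}
\end{equation}
To see this, put the field $g$ on $\partial\Lambda_n$ only, and let
$R(\zeta)$ be the ratio of the partition functions with $\sigma_0=1$ and
with $\sigma_0=0$. Apply Theorem \ref{ly} with $\alpha=0$ at the origin,
and let the fields at the other interior sites tend to zero. This gives
$|R|\le1$ for $|\zeta|<1$. For real $\zeta$ the function
$J=(1-R)/(1+R)$ equals $\av{s_0}/\av{s_0^2}$ in the field $g$, and
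$\zeta=0$ is the boundary condition defining $m_n$. By the Schwarz--Pick
lemma,
$$
m_n\le J(0)\le\frac{1+\zeta}{1-\zeta}\,J(\zeta),\qquad 0<\zeta<1 .
$$
As $\zeta\uparrow1$ the right side tends to
$2\sum_{x\in\partial\Lambda_n}\av{s_0s_x}_{\Lambda_n}/
\av{s_0^2}_{\Lambda_n}$. Since $\av{s_0^2}_{\Lambda_n}\ge2/Q$, we obtain
(\ref{pick}).

\subsection{Models with strong fields}
We show that, under (\ref{LY}), a positive magnetization survives a small
decrease of $\beta$. The main step is to produce large open circuits with
free boundary conditions. Let $a_N$ be the probability of $\cC_N$ under
the free measure on the annulus $\Lambda_{2N}\setminus\Lambda_N$.

\begin{lemma}
\label{circ}
If (\ref{LY}) holds and $m>0$, there is $c_0>0$ such that $a_N\ge c_0$
for infinitely many even $N$.
\end{lemma}

\begin{proof}
Choose $\eta$, the reciprocal of an integer, so small that
\begin{equation}
\eta^2\le\frac{v}{v+Q},\qquad
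\frac{m^2}{8\,[\,\ln(2Q^2/m)+(512/\eta)\ln(1/\eta)\,]}\ge4\eta^2 .
\label{eta}
\end{equation}
This is possible since $\eta\ln(1/\eta)\to0$. Define
$$
\pi_n=\max\{\phi^0_{\Lambda_{3n}}(0\lr x):\ \eta n\le|x|\le2n\}.
$$
For $n=1/\eta$ a single open edge gives $\pi_n\ge\eta^2$. It therefore
suffices to prove, for $n\ge1/\eta$ and $N=20n$, the two implications
\begin{equation}
\pi_n\ge\eta^2\quad\Rightarrow\quad a_N\ge c_0:=\eta^{512/\eta}
\quad\Rightarrow\quad\pi_N\ge\eta^2 .
\label{step}
\end{equation}

For the first, let $x$ attain the maximum in $\pi_n$, and put
$d=2|x|\in[2\eta n,4n]$. Let $y,y'$ be sites at distance $d$ on a lattice
line. By symmetry there is a site which is joined to $y$ inside
$y+\Lambda_{3n}$, and to $y'$ inside $y'+\Lambda_{3n}$, each with
probability at least $\eta^2$. By (i), $y$ and $y'$ are joined inside the
rectangle formed by these two boxes with probability at least $\eta^4$,
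in any free domain containing it.

Choose a multiple $L$ of $d$ in $[28n,32n]$, and join in this way all
consecutive points of $d\Z^2\cap\partial\Lambda_L$. There are
$8L/d\le128/\eta$ pairs, and all the rectangles lie in
$\Lambda_{2N}\setminus\Lambda_N$. Each path can be deformed to a straight
segment within its rectangle. The resulting closed walk thus winds once
around $\Lambda_N$, and $\cC_N$ occurs. The FKG inequality gives
$a_N\ge c_0$.

For the second implication, work with free boundary conditions in
$\Lambda_{2N}$ and let $X=|\Lambda_N|^{-1}\sum_{x\in\Lambda_N}s_x$. The
event $\cC_N$ has probability at least $c_0$. Let $\Gamma$ be the
outermost circuit, and $Y$ the fraction of the sites of $\Lambda_N$
joined to it. Under the wired measure inside $\Gamma$ the mean of $Y$ is
at least $m$, so $Y\ge m/2$ with probability at least $m/2$. By (iii),
the conditional probability of this event is at least $m/Q$. The cluster
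of $\Gamma$ receives colour $0$ with probability at least $1/Q$.
Independently, the other clusters give a symmetric contribution to $X$,
which is nonnegative with probability at least $1/2$. Together with
(\ref{gauss}) this yields
$$
\frac{c_0\,m}{2Q^2}\le{\rm Prob}(X\ge m/2)
\le\exp\Bigl(-\frac{m^2}{8\av{X^2}}\Bigr).
$$
By (\ref{eta}), $\av{X^2}\ge4\eta^2$.

On the other hand, the pairs $x,y\in\Lambda_N$ with $|x-y|<\eta N$ form a
fraction at most $(2\eta N+1)^2/(2N+1)^2\le3\eta^2$ of all pairs. For the
other pairs, (\ref{es}) and $\Lambda_{2N}\subset x+\Lambda_{3N}$ give
$\av{s_xs_y}\le\pi_N$. Hence $\av{X^2}\le\pi_N+3\eta^2$, which proves
(\ref{step}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(a)]
Take $\beta=\beta_c(h)$, so that (\ref{LY}) holds, and suppose that
$m>0$. By ergodicity $\phi^1(\Lambda_{2k}\lr\partial\Lambda_{4k})\to1$.
On this event one of four $2k\times8k$ rectangles is crossed in the short
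direction. By symmetry, and the FKG inequality for the complementary
events, each of these crossings has probability tending to one.

We now use the theorem of K\"ohler-Schindler and Tassion
\cite[Theorem 1]{kst}. For any positively associated bond percolation
with the symmetries of $\Z^2$, the probability of crossing a rectangle in
the long direction is at least $\psi$ of that in the short direction,
where $\psi$ is an increasing homeomorphism of $[0,1]$ depending only on
the aspect ratio. So the long crossings also have probability tending to
one. Gluing a bounded number of them gives $\phi^1(\cC_n)\to1$.

Let $N=2n$ be as in Lemma \ref{circ}. The event $\cC_n$ depends only on
edges in $\Lambda_N$, and given these edges $\cC_N$ has probability at
least $c_0$. Conditioning on the outermost circuit and using (iii), we
get
$$
c_0\,\phi^0_{\Lambda_{4n}}(\cC_n^{\,c})
\le\phi^0_{\Lambda_{4n}}(\cC_n^{\,c}\cap\cC_N)
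\le\frac Q2\,\phi^1(\cC_n^{\,c})\longrightarrow0 .
$$
The first criterion in (\ref{fs}) thus holds at $\beta_c$ for some $n$.
It then holds at some $\beta<\beta_c$, contrary to the definition of
$\beta_c$. Therefore $m(\beta_c)=0$, and by (i) there is no latent heat.

The second criterion in (\ref{fs}) cannot hold at $\beta_c$ either, since
it would hold at some $\beta>\beta_c$. So $m_n\ge\delta_0/n$, and by
(\ref{pick})
$$
\sum_{x\in\partial\Lambda_n}\av{s_0s_x}_{\Lambda_n}\ge\frac{\delta_0}{Qn}
\qquad(n\ge1,\ \beta=\beta_c).
$$
By (\ref{es}) and (i), correlations increase with the volume and with
$\beta$. Hence $\chi(\beta_c)=\infty$. As a supremum of continuous
increasing functions, $\chi$ tends to infinity when
$\beta\uparrow\beta_c$.
\end{proof}

\subsection{Models with weak fields}
Let $\Omega$ be the set of points of the plane within distance $1/4$ of a
site or of an open edge. Its components correspond to the clusters, and
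those of its complement to the clusters of the dual configuration. Its
boundary consists of disjoint simple curves, which we call {\it
interfaces}. They cross lattice lines only on closed edges, at right
angles and at distance $1/4$ from a site.

A {\it block} is a closed square of side $\ell=4n$ centred at a site. The
interfaces meet it in closed curves and in arcs ending on its sides, all
determined by the edges of the block. The block is {\it bad} if one of
these pieces has diameter at least $n$.

Tile a torus of side $N$, a multiple of $2\ell$, by $M=(N/\ell)^2$
blocks. For an event $\mathcal E$ in one block let $\nu_N(\mathcal E)$ be
the $M$th root of the probability that its successive mirror images occur
in all the blocks. Put $\nu(\mathcal E)=\limsup_N\nu_N(\mathcal E)$.

Given the colours and edges on two opposite lattice lines, the two halves
of the torus are independent and their laws are mirror images. The joint
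measure of colours and edges is therefore reflection positive. The
chessboard estimate \cite{fils,biskup} then states that $k$ given blocks
of the tiling are all bad with probability at most $\nu_N({\rm bad})^k$,
and that $\nu_N$ is subadditive over unions of events.

\begin{lemma}
\label{crit}
There is an absolute constant $\delta_1>0$ with the following property.
If, for some $n$, $\nu({\rm bad})\le\delta_1$ for all $\beta$ near
$\beta_c(h)$, then the transition at field $h$ is of first order.
\end{lemma}

\begin{proof}
Take $\beta$ near $\beta_c$ with $\phi^0=\phi^1=:\phi$. In any fixed box
the torus measures lie between the free and wired ones, so they converge
to $\phi$. The blocks centred on $n\Z^2$ form 16 tilings. Hence any $k$
of them are all bad with $\phi$-probability at most $\delta_1^{k/16}$.

If an interface of diameter at least $n$ meets the cell
$x+[-n/2,n/2]^2$, with $x\in n\Z^2$, then the block centred at $x$ is
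bad. The cells met by an interface form a connected set. If there are $k$
of them and the interface surrounds a site of $\Lambda_n$, they lie
within distance $(k+2)n$ of the origin. The number of such sets is at
most $C_1^k$, with $C_1$ absolute, and so is the number of connected sets
of $k$ cells containing a given cell. Choose $\delta_1$ with
$\sum_{k\ge1}C_1^k\delta_1^{k/16}\le1/3$. Then almost surely all
interfaces are finite. Moreover, the event $\mathcal I$ that an interface
of diameter at least $n$ surrounds a site of $\Lambda_n$ has probability
at most $1/3$.

Let $\mathcal F=\{\Lambda_n\lr\partial\Lambda_{2n}\}$. For
$\beta<\beta_c$ all clusters are finite, so $\mathcal F$ implies
$\mathcal I$ and $\phi(\mathcal F)\le1/3$. For $\beta>\beta_c$ there is
an infinite cluster. If it misses $\Lambda_n$, one of its boundary curves
surrounds $\Lambda_n$, so $\phi(\mathcal F)\ge2/3$. Letting $\beta$ tend
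to $\beta_c$ from both sides and using (i), we find
$\phi^0(\mathcal F)\le1/3$ and $\phi^1(\mathcal F)\ge2/3$ at $\beta_c$.
\end{proof}

To estimate $\nu$ we cut the torus open into a box of $N\times N$ sites.
Boundary conditions affect only the weights of the $O(N)$ clusters
meeting its sides. On the edges of the box, the torus measure is thus
within a factor $e^{O(N)}$ of both the free and the wired measure. Such
factors do not contribute to $\nu$.

\begin{proof}[Proof of Theorem \ref{main}(b)]
The large parameter is $q_*=w(1)=2+(Q-2)e^{-h}$, the analogue of that in
\cite{bglrs}. Let $W=\max(v^2,q_*)$. Call a site {\it mixed} if it has
one, two or three open edges. Take $n=1$. A block without mixed sites has
all its edges in the same state and is not bad. If all blocks are bad,
the box therefore contains at least $M/4-O(N)$ mixed sites.

Consider a cluster $K$ of the free box with $e(K)\ge1$ open edges, and
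put $p=4|K|-2e(K)$. This number is at least the number of mixed sites of
$K$. It is also at least twice the total number of rows and columns met
by $K$, so $p\ge6$. The weight of $K$ satisfies
$$
v^{e(K)}w(|K|)\le W^{e(K)/2+1}=W^{|K|-p/4+1}\le W^{|K|-p/12}.
$$
An isolated site has weight at most $W$. The empty and the full
configuration show that the partition function is at least $W^{N^2-N}$.
There are at most $2^{2N^2}=2^{32M}$ configurations, and so
$$
\nu({\rm bad})\le2^{32}\,q_*^{-1/48}\qquad\mbox{for every }\beta .
$$
This is at most $\delta_1$ when $(Q-2)e^{-h}$ exceeds an absolute
constant, and Lemma \ref{crit} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(c)]
First take $h=0$ and $v=\sqrt Q$. For $Q>4$ it is proved in \cite{dghmt}
that $\phi^0(0\lr\partial\Lambda_k)\le e^{-ck}$, with $c=c(Q)>0$. In a
free box, $j$ given sites lie in $j$ distinct clusters, each reaching
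distance $k$ from its site, with probability at most
\begin{equation}
e^{-ckj}.
\label{bk}
\end{equation}
Indeed, we may reveal the clusters one at a time, and what remains always
has a free measure, which is dominated by $\phi^0$. By self-duality the
same bound holds for dual clusters inside a wired box.

Split the event that a block is bad according to whether the large piece
is a closed curve or an arc with two prescribed endpoints. There are
$8\ell$ possible endpoints, so this gives at most $32\ell^2$ events
$\mathcal E$. When the mirror images of $\mathcal E$ occur in all blocks,
the arcs in adjacent blocks join at their endpoints. There are two cases.

Suppose that the piece is closed, or that its endpoints are not on
opposite sides. The pieces then form closed interfaces of diameter at
least $n$, each within one, two or four blocks. For large $N$, at least
$M/5$ of them lie in the interior of the box. Each is the outer boundary
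of a cluster or of a dual cluster of diameter at least $n$, and different
interfaces give different clusters. At least $j=\lceil M/10\rceil$ of
these are of the same kind. Choosing an extreme site in each and using
(\ref{bk}), we bound the probability by
$e^{O(N)}\binom{N^2}{j}e^{-cnj}$. Hence
$$
\nu(\mathcal E)\le(10e\,\ell^2e^{-cn})^{1/10}.
$$

Suppose instead that the endpoints are on opposite sides, say left and
right. Every row of blocks then contains an interface running around the
torus, and $N/\ell-1$ disjoint arcs cross the box. Each borders a cluster
of the box joining its left and right sides, and a cluster borders at
most two of them. So there are at least $j=\lceil(N/\ell-1)/2\rceil$ such
clusters. By (\ref{bk}) the probability is at most
$e^{O(N)}(Ne^{-c(N-1)})^j$, and $\nu(\mathcal E)\le e^{-c\ell/2}$.

By subadditivity we can now fix $n$ so that
$\nu({\rm bad})\le\delta_1/2$ at $(v,h)=(\sqrt Q,0)$. Since
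$Qe^{-hk}\le w(k)\le Q$, passing to other values of $(v,h)$ changes the
logarithm of each weight on the torus by at most $N^2\Delta$, where
$\Delta=2|\ln(v/\sqrt Q)|+h$. This multiplies $\nu$ by at most
$e^{2\ell^2\Delta}$. So $\nu({\rm bad})\le\delta_1$ in a neighbourhood of
$(\sqrt Q,0)$.

It remains to check that $v_c(h)\to\sqrt Q$ as $h\downarrow0$. For $h=0$
and $v<\sqrt Q$, the quantity $m_k$ decays exponentially in $k$
\cite{drt}. The second criterion in (\ref{fs}) then holds for some $k$,
and continues to hold for small $h$. Together with (\ref{vc}) this proves
the limit. Lemma \ref{crit} thus applies for all small $h$.
\end{proof}

\section{Conclusion}
We have shown that the square-lattice Potts model with a field on two
colours has a continuous transition for $h\ge\ln[4(Q-2)]$, whatever the
value of $Q\ge3$. For $Q\ge5$ the first-order transition survives a small
field, so the multicritical point is not at $h=0$. For the cases $Q=5$
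and $Q=7$ examined in \cite{ax}, (\ref{window}) gives $0<h_t\le\ln12$ and
$0<h_t\le\ln20$. For large $Q$ it gives $h_t=\ln Q+O(1)$. We have not
evaluated $h_0(Q)$, and our results do not exclude a continuous
transition at the particular fields simulated in \cite{ax}.

Several questions are left open. We have not proved that $h_t$ is unique,
nor that the continuous transition has the Ising exponents found
numerically in \cite{ax}. Continuity for $Q=3,4$ in the range
$0<h<\ln[4(Q-2)]$, and for fields acting on three or four colours, also
remains to be established.

\end{document}
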